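\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\W}{{\cal W}}
\newcommand{\U}{{\cal U}}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{{\cal E}}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\begin{document}
\leftline{{\Large{\bf Uniqueness of the $n$th discrete KP hierarchy}}}
\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We prove that the $n$th discrete KP hierarchies are, up to normalization and reflection, the only translation invariant local evolution systems for the dressing coefficients of a sequence of unconstrained KP hierarchies. For an arbitrary set of sites and arbitrary orders in $x$, we classify all nondegenerate systems of this kind by partial orderings of the sites.
\end{abstract}

\section{Introduction}

Many integrable lattices can be read as sequences of solutions of a differential hierarchy. This is how KP $\tau$-functions enter the theory of discrete matrix models \cite{bonora}, \cite{aratyn}. The basic example is the discrete KP hierarchy \cite{ueno}, a chain of KP hierarchies in which neighbours are related by Darboux--B\"acklund (DB) transformations \cite{magri}, \cite{adler}, \cite{dickey}. Svinin \cite{s1} extended this picture to the $n$th discrete KP hierarchy, also known as Kupershmidt's gap KP \cite{kuper}. He identified it with a sequence of unconstrained KP hierarchies joined by two gauge transformations, one of them the DB transformation $z\psi_{i+n}=H_i\psi_i$. Later he derived its bilinear identities \cite{s2} and found the invariant submanifolds ${\cal S}^n_l$ of the Darboux--KP chain, on which $z^{l+1}\psi_{i+n}$ is obtained from $\psi_i$ by a differential operator \cite{s3}, \cite{s4}. The case $n=1$ goes back to \cite{magri}, and chains with steps of varying order appear in \cite{takebe}.

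In these works the DB transformation is either imposed or read off from a given Lax operator. Our aim is to show that it need not be assumed. Suppose only that the $x$-derivatives of the dressing coefficients of a sequence of unconstrained KP hierarchies are translation invariant local functions of these coefficients. We prove that the system is then the $n$th discrete KP for some $n$ (Theorem 2). Thus the equivalence of \cite{s1} survives when both gauge transformations are replaced by locality alone. No polynomiality, homogeneity or uniform bound on the range of interaction is required.

We deduce this from a classification which allows any set of sites, any orders in $x$ and no symmetry (Theorem 1). It also characterizes the whole family ${\cal S}^n_l$, $l\geq 0$, and it contains rational lattices which are not chains. To our knowledge no such converse was known. The tools taken from the literature are Sato's subspaces \cite{date}, used as in \cite{magri}, and two standard properties of the Miwa shift. The new step is to differentiate the Miwa shift modulo finitely many functions on the phase space.

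\section{Closed KP systems}

Let $I$ be a nonempty set of sites and $m=(m_i)_{i\in I}$ a family of positive integers. For $J\subset I$ put $m(J)=\sum_{j\in J}m_j$. The phase space has independent coordinates
\[
w_k^{(l)}(i),\qquad i\in I,\quad k\geq 1,\quad 0\leq l<m_i,
\]
and we write $w_k(i)=w_k^{(0)}(i)$. The setting of \cite{s1} is $I={\bf Z}$, $m_i=1$.

Fix a field $K$ of {\it local functions}. By this we mean an extension of the field of complex rational functions of the coordinates, to which the partial derivatives extend as commuting derivations, such that every $f\in K$ has finitely many nonzero partial derivatives and only complex numbers have none. One may take rational functions, algebraic functions, or germs of meromorphic functions of finitely many coordinates. Let $\Omega$ be the $K$-space whose basis consists of the differentials of the coordinates. Functions are {\it independent} if their differentials are linearly independent. A {\it vector field} is a derivation $f\mapsto X(df)$, where $X$ is any linear form on $\Omega$.

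{\bf Definition.} A {\it closed KP system of order $m$} is a family of commuting vector fields $\partial=\partial_1,\partial_2,\ldots$ such that $\partial^lw_k(i)=w_k^{(l)}(i)$ for $l<m_i$, and each operator $\hat w_i=1+\sum_{k\geq1}w_k(i)\partial^{-k}$ obeys the Sato--Wilson equations
\begin{equation}
\partial_p\hat w_i=({\cal Q}_i^p)_+\hat w_i-\hat w_i\partial^p,\qquad {\cal Q}_i=\hat w_i\partial\hat w_i^{-1}.
\label{SW}
\end{equation}

In other words, we consider arbitrary equations $\partial^{m_i}w_k(i)=F_k(i)$, $F_k(i)\in K$, compatible with the KP flows at all sites. Put
\[
w_i=1+\sum_{k\geq1}w_k(i)z^{-k},\quad \psi_i=w_ie^{\sum t_pz^p},\quad
h_i=\frac{\partial\psi_i}{\psi_i}=z+\sum_{k\geq1}h_k(i)z^{-k}.
\]
We call the system {\it nondegenerate} if the conserved densities $h_k(i)$ satisfy two conditions.
\begin{itemize}
\item[(U)] For each fixed $i$, the functions $\partial^lh_k(i)$, $k\geq1$, $l\geq0$, are independent.
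\item[(N)] The functions $\partial^lh_k(i)$, $i\in I$, $k\geq1$, $0\leq l<m_i$, are independent.
\end{itemize}
The $h_k(i)$ and the coefficients of ${\cal Q}_i$ are related by an invertible triangular differential substitution, so (U) says that each copy of KP is unconstrained. In the setting of Theorem 2, (U) alone will suffice.

A change of normalization $w_i\to\gamma_i(z)w_i$, with $\gamma_i\in1+z^{-1}{\bf C}[[z^{-1}]]$, is an affine change of coordinates which preserves every ${\cal Q}_i$ and $h_i$. Systems related in this way are called {\it equivalent}.

Let $L=K((z^{-1}))$ and $L_-=z^{-1}K[[z^{-1}]]$. The words degree and monic refer to the highest power of $z$. Put $\nabla_p=\partial_p+z^p$, $\nabla=\nabla_1$, and
\[
\W_i={\rm span}_K\{\nabla^lw_i:\ l\geq0\}.
\]
Then $L=\W_i\oplus L_-$. Let $\pi_i$ be the projection onto $L_-$. It also acts on $\Omega((z^{-1}))$, with kernel $\Omega\otimes\W_i$. Equations (\ref{SW}) are equivalent to
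\begin{equation}
\nabla_p\W_i\subset\W_i .
\label{inv}
\end{equation}
Indeed, $\nabla_pw_i\in\W_i$ means that $\partial_p\hat w_i=B\hat w_i-\hat w_i\partial^p$ for a differential operator $B$, and this forces $B=({\cal Q}_i^p)_+$.

Let $\U_i$ be the span of $\nabla^lw_i$, $l<m_i$. It does not depend on the system, because these series are
\begin{equation}
z^lw_i+\sum_{a=1}^l\binom la z^{l-a}w_i^{(a)},\qquad w_i^{(a)}=\sum_{k\geq1}w_k^{(a)}(i)z^{-k}.
\label{U}
\end{equation}
It has a unique basis of the form
\[
u_{i,l}=z^l+\sum_{k\geq1}u_{k,l}(i)z^{-k},\qquad 0\leq l<m_i .
\]
Here $u_{k,l}(i)-w_k^{(l)}(i)$ is a polynomial in the $w^{(a)}_{k'}(i)$ with $a<l$. Hence the $u_{k,l}(i)$ are another system of coordinates, and the change is polynomial in both directions.

{\bf Proposition 1.} {\it Let $j_1,\ldots,j_t$ be distinct sites, $M=m_{j_1}+\cdots+m_{j_t}$, and let $N,b_1,\ldots,b_t$ be integers with
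\[
b_a\geq N+m_{j_1}+\cdots+m_{j_{a-1}},\qquad a=1,\ldots,t.
\]
Then the map which sends $(f_a)\in\prod_a z^{b_a}\U_{j_a}$ to the coefficients of $z^N,\ldots,z^{N+M-1}$ in $\sum f_a$ is a bijection onto $K^M$.}

{\bf Proof.} Discard all powers below $z^N$. Then $z^{b_a}\U_{j_a}$ becomes an $m_{j_a}$-dimensional subspace of $\langle z^N,\ldots,z^{b_a+m_{j_a}-1}\rangle$. Its affine coordinates on the Grassmannian are the independent variables $u_{k,l}(j_a)$, $k\leq b_a-N$. So we have a generic point of a product of Grassmannians. Bijectivity is a Zariski open condition on this irreducible variety. It holds when the subspaces are spanned by consecutive blocks of $z^N,\ldots,z^{N+M-1}$, and the inequalities allow this choice. $\Box$

For a partial ordering $\preceq$ of $I$ put $D_i=\{j:\ j\succeq i\}$. We call the ordering {\it layered} if each $D_i$ is the disjoint union of an infinite sequence of nonempty finite sets $\Pi_0,\Pi_1,\ldots$ such that every element of $\Pi_s$ precedes every element of $\Pi_{s+1}$. The numbers
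\[
\nu_{ij}=m(D_i\setminus D_j),\qquad i\preceq j,
\]
are then finite, and $\nu_{ij}+\nu_{jk}=\nu_{ik}$ for $i\preceq j\preceq k$.

{\bf Proposition 2.} {\it For every layered ordering there is exactly one closed KP system of order $m$ in which
\begin{equation}
z^{\nu_{ij}}\psi_j=B_{ij}\psi_i\qquad(i\preceq j)
\label{DB}
\end{equation}
with differential operators $B_{ij}$. It is rational and nondegenerate, and
\begin{equation}
\W_i=\bigoplus_{j\succeq i}z^{\nu_{ij}}\U_j .
\label{sum}
\end{equation}}

{\bf Proof.} Let $J=\Pi_0\cup\cdots\cup\Pi_s\subset D_i$. For $j\in J$ we have $D_i\setminus D_j\subset J\setminus\{j\}$, so the elements of $z^{\nu_{ij}}\U_j$ have degree less than $m(J)$. List $J$ as $j_1,\ldots,j_t$ compatibly with $\preceq$. Then $j_1,\ldots,j_{a-1}\notin D_{j_a}$, and Proposition 1 applies with $N=0$, $b_a=\nu_{ij_a}$. Letting $s$ grow, we see that the sum in (\ref{sum}) is direct and complementary to $L_-$.

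In any system satisfying (\ref{DB}) this sum lies in $\W_i$, hence equals it. By (\ref{inv}),
\begin{equation}
\partial_pu_{i,l}=-\pi_i(z^pu_{i,l}),
\label{flows}
\end{equation}
which proves uniqueness.

For existence, define $\W_i$ by (\ref{sum}) and rational vector fields by (\ref{flows}). Then $\nabla_pu_{j,l}\in\W_j$ and $z^{\nu_{ij}}\W_j\subset\W_i$, so (\ref{inv}) holds. Therefore
\[
[\partial_p,\partial_q]u_{i,l}=[\nabla_p,\nabla_q]u_{i,l}\in\W_i\cap L_-=0 .
\]
Subtracting (\ref{U}) from $\nabla^lw_i$ and using induction on $l$, we get $\partial^lw_i-w_i^{(l)}\in\W_i\cap L_-=0$ for $0<l<m_i$. The series $\nabla^lw_i\in\W_i$ are monic of all degrees $l\geq0$, so they span $\W_i$. We have obtained a closed KP system satisfying (\ref{DB}).

To check (U), note that the map $f\mapsto\pi_idf$ is $K$-linear on $\W_i$. For $f=z^{\nu_{ij}}u_{j,l}$, the coefficient of $z^{-k}$ in $\pi_idf$ is $du_{k+\nu_{ij},l}(j)$ plus a combination of the $du_{k',l}(j)$ with $k'\leq\nu_{ij}$. As $j,l,k$ vary, these coefficients are linearly independent. By linearity the same is true for the basis $\nabla^lw_i$ of $\W_i$. The coefficient of $z^{-k}$ in $\pi_id\nabla^lw_i$ is $d\partial^lw_k(i)$ plus a combination of the $d\partial^aw_{k'}(i)$ with $a<l$. So all $\partial^lw_k(i)$ are independent. Since $h_i=z+\partial w_i/w_i$, the functions $w_k(i)$, $\partial^lh_k(i)$ arise from them by an invertible triangular change, and (U) follows.

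To check (N), fix $i$ and put $r=m_i$. The functions $w_k(i)$ and $\partial^lh_k(i)$, $l<r-1$, are coordinates at the site $i$. By (\ref{sum}),
\[
\nabla^rw_i=f+\sum_{l<r}b_l\nabla^lw_i,\qquad b_l\in K,
\]
where $f$ is the unique monic element of degree $r$ in $\bigoplus_{j\succ i}z^{\nu_{ij}}\U_j$. In particular $f$ depends only on the sites $j\succ i$. Divide by $w_i$, recalling that $\nabla^lw_i/w_i=(\partial+h_i)^l1$. Take differentials modulo those of the coordinates at sites $j\succ i$ and of the $\partial^lh_k(i)$, $l<r-1$:
\[
d\partial^{r-1}h_i\equiv-fw_i^{-2}dw_i+\sum_{l<r}(\nabla^lw_i/w_i)\,db_l .
\]
The nonnegative powers of $z$ express the $db_l$ through $dw_1(i),\ldots,dw_r(i)$. Hence $d\partial^{r-1}h_k(i)$ is congruent to $-dw_{k+r}(i)$ plus a combination of the $dw_{k'}(i)$ with $k'<k+r$. Thus the $d\partial^lh_k(i)$, $l<m_i$, involve only sites $j\succeq i$, and their components at the site $i$ are linearly independent. A relation involving several sites is excluded by considering a minimal one. $\Box$

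We turn to the converse. Consider any closed KP system and its Miwa shift
\[
T=\exp\Big(-\sum_{p\geq1}\frac{\partial_p}{p\zeta^p}\Big).
\]
It is an automorphism of the field $L_\zeta=K((\zeta^{-1}))$, and we apply it to series in $z$ coefficientwise. Put
\[
y_i=h_i(\zeta),\qquad \varepsilon_i=\frac{w_i}{z-\zeta},\qquad e_i=T^{-1}\varepsilon_i,\qquad \rho_i=(T^{-1}w_i)|_{z=\zeta},
\]
where $1/(z-\zeta)=\sum_{k\geq0}\zeta^kz^{-k-1}$. Thus $\varepsilon_i,e_i\in z^{-1}+z^{-2}L_\zeta[[z^{-1}]]$ and $\rho_i=1+O(\zeta^{-1})$. The next two formulas are known. They are the differential Fay identity and the reproducing property of the Cauchy kernel (cf. \cite{tt}, \cite{bogdanov}). We prove them in the form we need, with $\res_\zeta$ denoting the coefficient of $\zeta^{-1}$.

{\bf Proposition 3.} {\it One has
\begin{equation}
Tw_i=(\nabla-y_i)\varepsilon_i,
\label{fay}
\end{equation}
\begin{equation}
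\pi_ig=\res_\zeta\, g(\zeta)\rho_i^{-1}e_i\qquad(g\in L).
\label{cauchy}
\end{equation}}

{\bf Proof.} We omit $i$. By (\ref{inv}), the series in $\zeta^{-1}$
\[
\exp\Big(\mp\sum_{p\geq1}\frac{\nabla_p}{p\zeta^p}\Big)w=(1-z/\zeta)^{\pm1}T^{\pm1}w
\]
have coefficients in $\W$. Take the upper sign. The $\zeta$-coefficients of $(z-\zeta)Tw-\nabla w$ lie in $\W$ and have degree at most zero, so this series equals $-yw$ for some $y\in L_\zeta$. Setting $z=\zeta$ gives $y=h(\zeta)$, and (\ref{fay}) follows.

The lower sign shows that $E=T^{-1}w\cdot\sum_{k\geq0}z^k\zeta^{-k-1}$ lies in $\zeta^{-1}\W[[\zeta^{-1}]]$. Moreover
\[
e+E=T^{-1}w\cdot\sum_{k\in{\bf Z}}z^k\zeta^{-k-1}=\rho\sum_{k\in{\bf Z}}z^k\zeta^{-k-1}.
\]
Hence $g(z)=\res_\zeta g(\zeta)\rho^{-1}e+\res_\zeta g(\zeta)\rho^{-1}E$. The first term is in $L_-$, and the second is a finite combination of elements of $\W$. $\Box$

Now introduce the $L$-vector space
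\[
\E=\Omega((z^{-1}))\big/(\Omega\otimes_KL).
\]
Here we factor out the series whose coefficients span a finite-dimensional subspace of $\Omega$. Let $\delta f\in\E$ be the class of $df$. Then $\delta:L\to\E$ is a derivation which vanishes on $K$ and on ${\bf C}((z^{-1}))$. We write $\E_\zeta$ for the same space with $z$ renamed $\zeta$.

If the coefficients $f_{a,k}$ of $f_1,\ldots,f_t\in L_-$ are independent, then $\delta f_1,\ldots,\delta f_t$ are linearly independent over $L$. Indeed, if $c_1\neq0$ has degree $s$, the coefficient of $z^{s-k}$ in $\sum c_a\,df_a$ contains $df_{1,k}$ and no $df_{1,k'}$ with $k'>k$. These coefficients therefore span an infinite-dimensional space. Consequently (U) and (N) imply, respectively:
\begin{itemize}
\item[(U$'$)] For each $i$, the $\delta\partial^lh_i$, $l\geq0$, are linearly independent.
\item[(N$'$)] The $\delta\partial^lh_i$, $i\in I$, $l<m_i$, are linearly independent.
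\end{itemize}

The $\partial_p$ act on $\Omega$ as Lie derivatives, commuting with $d$ and with each other. So $T$ acts on $\Omega((\zeta^{-1}))$. Let $\mu(\eta)\in\E_\zeta$ be the class of $T\eta$, for $\eta\in\Omega$. Then
\[
\mu(g\eta)=T(g)\mu(\eta),\qquad \mu(dg)=\delta(Tg)\qquad(g\in K).
\]
We apply $\mu$ to series in $z$ coefficientwise. The key fact is that $\mu$ sends all coefficients of $\pi_idf$ into one line.

{\bf Proposition 4.} {\it For each $f\in\W_i$ there is $\theta_i(f)\in\E_\zeta$ such that
\begin{equation}
\mu(\pi_idf)=\varepsilon_i\,\theta_i(f).
\label{line}
\end{equation}
If $f$ is monic of degree $l$, then $\theta_i(f)$ equals $-\delta\partial^ly_i$ plus an $L_\zeta$-linear combination of the $\delta\partial^ay_i$ with $a<l$.}

{\bf Proof.} We omit $i$. Since $f\mapsto\pi df$ is $K$-linear on $\W$, we may take $f=\nabla^lw$. In this proof $\delta:L_\zeta\to\E_\zeta$ acts on each coefficient of a series in $z$. We compute modulo finite sums $\sum_c(T\nabla^cw)\chi_c$ with $\chi_c\in\E_\zeta$. A nonzero sum of this form contains a nonnegative power of $z$.

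First, $\mu(\pi df)\equiv\delta T\nabla^lw$. By (\ref{fay}),
\[
T\nabla^lw=\nabla^{l+1}\varepsilon-\sum_{a=0}^l\binom la(\partial^ay)\nabla^{l-a}\varepsilon .
\]
The coefficients of $\nabla^b\varepsilon$ lie in $K[\zeta]$ and are killed by $\delta$. Also, by (\ref{fay}) and induction, $\nabla^b\varepsilon$ equals $Y_b\varepsilon$ plus an $L_\zeta$-linear combination of the $T\nabla^cw$, where $Y_b=(\partial+y)^b1$. Thus
\[
\mu(\pi df)\equiv-\varepsilon\sum_{a=0}^l\binom laY_{l-a}\,\delta\partial^ay .
\]
Both sides contain only negative powers of $z$, so they are equal. $\Box$

From now on $\alpha=(j,l)$ runs over the pairs with $j\in I$, $l<m_j$, and $\theta_\alpha=\theta_j(u_\alpha)$. By Proposition 4, (N$'$) makes the $\theta_\alpha$ linearly independent over $L_\zeta$, and (U$'$) gives $\theta_i(f)\neq0$ for $f\neq0$.

By a {\it finite functional} we mean a map $\sum_{k\geq1}g_kz^{-k}\mapsto\sum\lambda_kg_k$ with finitely many nonzero $\lambda_k\in K$. Every $\eta\in\Omega$ is uniquely a finite sum $\sum_\alpha\lambda_\alpha(du_\alpha)$ with finite functionals $\lambda_\alpha$. Since $\pi_jdu_\alpha=du_\alpha$, (\ref{line}) yields
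\begin{equation}
\mu(\eta)=\sum_{\alpha=(j,l)}T\big(\lambda_\alpha(e_j)\big)\,\theta_\alpha .
\label{master}
\end{equation}
The possible DB transformations between two sites are recorded by the $K$-space
\[
\A_{ij}=\{c\in L:\ c\W_j\subset\W_i\}.
\]

{\bf Proposition 5.} {\it Assume {\rm(U$'$)} and {\rm(N$'$)}. Then either $\A_{ij}=0$, or $\A_{ij}=Kg_{ij}$ for a monic series $g_{ij}\in{\bf C}((z^{-1}))$ of nonnegative degree.}

{\bf Proof.} We first show that a common first integral $f\in K$ of the $\partial_p$ is a complex number. We have $\mu(df)=\delta(Tf)=\delta f=0$. By (\ref{master}) the functionals of $df$ satisfy $\lambda_\alpha(e_j)=0$. By (\ref{cauchy}) they vanish on $L_-$, so $df=0$.

Nonzero elements $c$ of $\A_{ij}$ have nonnegative degree, since $cw_j\in\W_i$. For each degree $s$ that occurs, take the monic $c_s\in\A_{ij}$ of degree $s$ whose coefficients at all other occurring degrees vanish. These form a basis. The identity $(\partial_pc)f=\nabla_p(cf)-c\nabla_pf$ shows that $\partial_pc_s\in\A_{ij}$. Its coefficients at all occurring degrees vanish, so $\partial_pc_s=0$. Hence $c_s\in{\bf C}((z^{-1}))$.

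Suppose two degrees $s<s'$ occur. Put $f=c_sw_j/w_i$ and $f'=c_{s'}w_j/w_i$. From $c_sf'=c_{s'}f$ we get $c_s\delta f'=c_{s'}\delta f$. Now $f$ and $f'$ are $K$-linear combinations of the $(\partial+h_i)^l1$ with $l\leq s$ and $l\leq s'$, respectively. So $\delta f'$ contains $\delta\partial^{s'-1}h_i$ with coefficient $1$, while $\delta f$ involves only lower derivatives. This contradicts (U$'$). $\Box$

{\bf Proposition 6.} {\it Assume {\rm(U$'$)} and {\rm(N$'$)}. Then
\begin{equation}
\W_i=\bigoplus_{j:\ \A_{ij}\neq0}g_{ij}\,\U_j .
\label{dec}
\end{equation}}

{\bf Proof.} Let $f\in\W_i$. Write $\pi_idf=\sum_\alpha P_\alpha(du_\alpha)$, where $P_\alpha=\sum_{k\geq1}z^{-k}\lambda_{\alpha,k}$ and the $\lambda_{\alpha,k}$ are finite functionals. For each $k$ only finitely many of them are nonzero. Comparing (\ref{line}) and (\ref{master}), we have, coefficientwise in $z$,
\[
\varepsilon_i\,\theta_i(f)=\sum_{\alpha=(j,l)}T(P_\alpha e_j)\,\theta_\alpha .
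\]
Put $\kappa_\alpha=\lambda_{\alpha,1}(e_j)\in L_\zeta$; almost all $\kappa_\alpha$ vanish. The coefficient of $z^{-1}$ gives $\theta_i(f)=\sum T(\kappa_\alpha)\theta_\alpha$. As the $\theta_\alpha$ are linearly independent, it follows that
\[
P_\alpha e_j=\kappa_\alpha e_i .
\]
Define $c_\alpha\in L$ by $c_\alpha(\zeta)=\kappa_\alpha\rho_i/\rho_j$. Using (\ref{cauchy}) twice, we obtain for all $g\in L$
\[
P_\alpha\pi_jg=\res_\zeta\,g(\zeta)\rho_j^{-1}\kappa_\alpha e_i=\pi_i(c_\alpha g).
\]
Taking $g\in\W_j$ shows that $c_\alpha\in\A_{ij}$.

The last identity also holds for $g\in\Omega((z^{-1}))$, as one sees by applying linear forms on $\Omega$. With $g=du_\alpha$ it gives $\pi_idf=\sum\pi_i(c_\alpha du_\alpha)$. By Proposition 5, $u_\alpha dc_\alpha\in\Omega\otimes\W_i$. So the element $f_0=f-\sum c_\alpha u_\alpha$ of $\W_i$ satisfies $\pi_idf_0=0$. Then $\theta_i(f_0)=0$, and $f_0=0$ by (U$'$).

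It remains to see that the sum is direct. If $\sum c_\alpha u_\alpha=0$ with $c_\alpha\in\A_{ij}$, then $\sum c_\alpha\delta u_\alpha=0$, because $\delta c_\alpha=0$. The $\delta u_\alpha$ are linearly independent, since the $u_{k,l}(j)$ are coordinates. Hence all $c_\alpha$ vanish. $\Box$

{\bf Theorem 1.} {\it For a closed KP system of order $m$ on any set $I$, the following are equivalent:

(i) the system is nondegenerate;

(ii) it satisfies {\rm(U$'$)} and {\rm(N$'$)};

(iii) it is equivalent to the system of Proposition 2 for a layered ordering of $I$.

\noindent The ordering is unique: $i\preceq j$ if and only if $\A_{ij}\neq0$.}

{\bf Proof.} We know that (iii) implies (i) and that (i) implies (ii). Assume (ii), and write $i\preceq j$ when $\A_{ij}\neq0$.

{\it The ordering.} By Proposition 5, $g_{ii}=1$, the relation is transitive, and $g_{ij}g_{jk}=g_{ik}$. If $i\preceq j\preceq i$, then $g_{ij}$ has degree zero, so $g_{ij}w_j=w_i$ and (\ref{dec}) forces $j=i$. Thus $\preceq$ is a partial ordering. By (\ref{dec}) each $D_i$ is infinite, and $g_{ij}\W_j=\bigoplus_{k\in D_j}g_{ik}\U_k$. The codimension of this subspace in $\W_i$ is $\deg g_{ij}$. So $D_i\setminus D_j$ is finite and $\deg g_{ij}=m(D_i\setminus D_j)=\nu_{ij}$.

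{\it The normalization.} Write $g_{ij}=z^{\nu_{ij}}\gamma_{ij}$. Two elements $j,k$ of $D_i$ have a common upper bound, because $D_j$ and $D_k$ are cofinite in $D_i$. Hence having a common upper bound is an equivalence relation on $I$. Choose a site $o$ in each class. For $i$ in that class put $\gamma_i=\gamma_{ok}/\gamma_{ik}$, where $k$ is a common upper bound of $o$ and $i$. This ratio is unchanged when $k$ is increased, so it does not depend on $k$. We have $\gamma_{ij}=\gamma_j/\gamma_i$, and the substitution $w_i\to\gamma_iw_i$ turns (\ref{dec}) into (\ref{sum}). In particular (\ref{DB}) now holds.

{\it The layers.} Fix $i$, and for $r\geq0$ put
\[
J(r)=\{j\in D_i:\ \nu_{ij}+m_j\leq r\}.
\]
The summands of (\ref{sum}) with $j\in J(r)$ lie in the $r$-dimensional space of elements of $\W_i$ of degree less than $r$. So $m(J(r))\leq r$. Call $r$ {\it full} if equality holds, as it does for $r=0$.

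Suppose there is a largest full value $r_0$. Take $f\in\W_i$ of degree $r_0$ and remove its components indexed by $J(r_0)$, which does not change its degree. Let $j_1,\ldots,j_t$ index the remaining components, listed so that the numbers $r_a=\nu_{ij_a}+m_{j_a}$ do not decrease. Since $r_a>r_0$ is not full,
\[
r_0+m_{j_1}+\cdots+m_{j_a}\leq m(J(r_a))\leq r_a-1 .
\]
Proposition 1 with $N=r_0+1$ and $b_a=\nu_{ij_a}$ now gives $f=0$, a contradiction. So there are infinitely many full values.

Let $r$ be full and $j\in J(r)$. The elements of degree less than $r$ in $z^{\nu_{ij}}\W_j$ form a space of dimension $r-\nu_{ij}$. By (\ref{sum}) and fullness, this dimension is also $m(J(r)\cap D_j)$. Hence
\[
m(J(r)\setminus D_j)=\nu_{ij}=m(D_i\setminus D_j),
\]
that is, $j$ precedes every element of $D_i\setminus J(r)$. The differences of the sets $J(r)$ at consecutive full values are therefore layers of $D_i$. The uniqueness in Proposition 2 gives (iii).

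Finally, the condition $\A_{ij}\neq0$ is preserved by equivalence. For the system of a given layered ordering, comparison of (\ref{sum}) with (\ref{dec}) shows that it holds exactly when $i\preceq j$. $\Box$

{\bf Proposition 7.} {\it The system of a layered ordering is polynomial if and only if every $D_i$ is a chain.}

{\bf Proof.} If $D_i$ is a chain, the series $z^{\nu_{ij}}u_{j,l}$ are monic of degrees $0,1,2,\ldots$, so (\ref{flows}) is polynomial.

Conversely, let the system be polynomial, and write $\nabla^{m_i}w_i=\sum\beta_{j,l}z^{\nu_{ij}}u_{j,l}$. For large $k$ none of the $\beta$'s depends on $u_{k,l}(j)$. Then $\beta_{j,l}$ is the derivative of the coefficient of $z^{\nu_{ij}-k}$ with respect to $u_{k,l}(j)$, so it is a polynomial. Setting all coordinates to zero shows that $\nu_{ij}+l=m_i$ for some $(j,l)$. This forces $D_i\setminus D_j=\{i\}$. Thus each $D_i\setminus\{i\}$ has a least element $\sigma(i)$. Since $D_i\setminus D_k$ is finite for all $k\in D_i$, we get $D_i=\{i,\sigma(i),\sigma^2(i),\ldots\}$. $\Box$

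Any bi-infinite sequence of nonempty finite posets, placed one above another, gives a layered ordering. The subspaces attached to one layer then form a poset flag of the kind studied in \cite{bolognini}. The simplest case which is not a chain has $I={\bf Z}\times\{+,-\}$ and $m=1$, with both sites over $i$ preceding both sites over $i+1$. Its first flow is
\[
\partial w_k^\pm(i)=\frac{b_{k+2}(i+1)}{b_1(i+1)}-w^\pm_{k+1}(i)+w_k^\pm(i)\Big(w_1^\pm(i)-\frac{b_2(i+1)}{b_1(i+1)}\Big),
\]
where $b_k=w_k^+-w_k^-$. This system is of first order and invariant under $i\to i+1$, yet no two of its sites are related by a DB transformation of first order.

{\bf Remark.} Neither (U) nor (N) can be omitted from Theorem 1. Formula (\ref{flows}) with $m=1$ and $\W_i=Kw_i\oplus zK[z]$ defines a closed KP system, by the argument of Proposition 2. It satisfies (N), since $h_i=w_1(i)+z/w_i$, but its sites do not interact. On the other hand, adjoin to discrete KP one site $*$ with $\partial_p(w_*/w_0)=0$. The result satisfies (U), but $h_*=h_0$, so it is not on our list.

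\section{$n$th discrete KP}

Let $I={\bf Z}^s$ and let all $m_i$ equal one number $m$. Assume that translations of the coordinates extend to automorphisms of $K$ compatible with the partial derivatives. A closed KP system is {\it translation invariant} if these automorphisms commute with $\partial$.

{\bf Proposition 8.} {\it Let a translation invariant closed KP system satisfy {\rm(U$'$)} and {\rm(N$'$)}. Then $D_i=\{i,i+n,i+2n,\ldots\}$ for a unique $n\in{\bf Z}^s\setminus\{0\}$, and the system is determined by the relations
\begin{equation}
z^m\gamma(z)\psi_{i+n}=B_i\psi_i,
\label{Snl}
\end{equation}
where $\gamma\in1+z^{-1}{\bf C}[[z^{-1}]]$ and the $B_i$ are monic differential operators of order $m$.}

{\bf Proof.} Translations permute the spaces $\W_i$. So the ordering of Theorem 1 and the series $g_{ij}$ are translation invariant. The set $D=D_0\setminus\{0\}$ splits into layers. Choose a splitting whose first layer $\Pi$ is as small as possible.

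If $j$ and $j'$ are maximal in $\Pi$, then $j+D=D\setminus\Pi=j'+D$. Translation by $j-j'$ therefore permutes the finite nonempty set of minimal elements of $D$, whence $j=j'$. So $\Pi$ has a greatest element $n$. If $\Pi\setminus\{n\}$ were nonempty, it would be a smaller first layer. Hence $\Pi=\{n\}$ and $D_0=\{0\}\cup D_n$. As in Proposition 7, $D_0=\{0,n,2n,\ldots\}$. Finally $g_{i,i+n}=z^m\gamma(z)$ does not depend on $i$. This gives (\ref{Snl}), and (\ref{dec}) and (\ref{flows}) determine the flows. $\Box$

For $s=1$ the normalization $w_i\to\gamma^{i/n}w_i$ removes $\gamma$, and (\ref{Snl}) becomes the condition defining ${\cal S}^n_{m-1}$ in \cite{s4}. These submanifolds thus give all nondegenerate translation invariant systems of order $m$. For $s>1$ every such system splits into independent one-dimensional chains.

The $n$th discrete KP of \cite{s1}, written for the coefficients $w_k(i)$ of its wave operator, is
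\[
z^{p(n-1)}\partial_p\Psi=Q_+^{pn}\Psi,\qquad \Psi_i=z^i\psi_i,\qquad
Q=\Lambda+\sum_{k\geq1}a_{k-1}z^{k(n-1)}\Lambda^{1-kn},
\]
where $\Lambda$ is the shift and $Q\Psi=z\Psi$. For $n<0$ we define it by reflecting the lattice.

{\bf Theorem 2.} {\it For a translation invariant closed KP system of order one on ${\bf Z}$, the following are equivalent:

(i) its copies of KP are unconstrained, that is, {\rm(U)} holds;

(ii) for some integer $n\neq0$ and some constant series $\gamma=1+c_1z^{-1}+\cdots$,
\[
\partial\psi_i=z\gamma(z)\psi_{i+n}+\big(w_1(i)-w_1(i+n)-c_1\big)\psi_i ;
\]

(iii) it is equivalent to the $n$th discrete KP hierarchy for some $n\neq0$.}

{\bf Proof.} Assume (i). We show that (N$'$) holds. Let $V\subset\E_\zeta$ be the span of all $\delta y_j$. Since $m=1$, the $\theta_\alpha$ are just the elements $-\delta y_j$, so (\ref{master}) gives $\mu(\Omega)\subset V$. By (\ref{line}), $V$ contains all $\theta_0(\nabla^lw_0)$. These are linearly independent by Proposition 4 and (U$'$), so $V$ is infinite-dimensional.

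Suppose there is a linear relation among $\delta y_a,\ldots,\delta y_b$ whose first and last coefficients are nonzero. Its translates express every $\delta y_j$ through $\delta y_a,\ldots,\delta y_b$, which makes $V$ finite-dimensional. This contradiction proves (N$'$). Proposition 8 now gives (ii), the coefficient of $\psi_i$ being found from the terms of degree zero.

Assume (ii). After the normalization $w_i\to\gamma^{i/n}w_i$, relations (\ref{DB}) hold for the ordering with $D_i=\{i,i+n,\ldots\}$. So the system is given by (\ref{sum}) and (\ref{flows}). The equations of the $n$th discrete KP express $\partial_p\psi_i$ as a combination of the $z^k\psi_{i+kn}$, $0\leq k\leq p$. Hence they also coincide with (\ref{flows}), and (iii) follows. By this identification and Proposition 2, (iii) implies (i). $\Box$

To sum up, a translation invariant sequence of unconstrained KP hierarchies closes into a local evolution system for its dressing coefficients exactly when it is an $n$th discrete KP hierarchy. The integer $n$, the polynomial form of the flows and the two gauge transformations of \cite{s1} all follow from locality. Our argument does not cover lattices with constrained copies of KP, such as the Bogoyavlenskii lattices. It would be interesting to know whether a DB transformation is forced there as well, apart from trivial cases.

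\end{document}
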